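\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hc}{H_{\mathrm{cpt}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Betti numbers that never become monotone]{Moduli spaces of sheaves whose Betti numbers never become monotone}
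\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskun, Huizenga and Kopper asked whether the Betti numbers of moduli spaces of sheaves on a surface increase with $c_2$ once $c_2$ is large. We show that the answer is no. For rank two sheaves with determinant $\OO(1)$ on a very general surface of degree $d\geq 3$ in $\PP^3$, the Betti numbers are eventually monotone if and only if $d\leq 4$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In this paper we show that no lower bound on the second Chern class makes the Betti numbers of moduli spaces of sheaves monotone, even on a very general quintic surface.

Let $X$ be a smooth complex projective surface. For small $c_2$, the moduli spaces $M_X(r,c_1,c_2)$ can have excess dimension and many connected components \cite{CHK,MS}. For large $c_2$, they are irreducible, normal and of the expected dimension, by Gieseker and Li \cite{GL} and O'Grady \cite{OGrady}. Their topology is much less understood. Li \cite{Li} computed the first two Betti numbers in rank two. Coskun and Woolf \cite{CW} conjecture that each Betti number is eventually constant, with the same limit as in rank one.

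In rank one, G\"ottsche's formula \cite{Gottsche} shows that the Betti numbers rise monotonically to their limits. Coskun, Huizenga and Kopper observed that disconnected moduli spaces rule this out in higher rank. Since disconnectedness occurs only for small $c_2$, they asked whether monotonicity holds from the O'Grady bound onward \cite[\S 1]{CHK}. Our main theorem answers this question. For $d\geq 5$, define the positive integer
\[
\beta(d)=2\binom{\binom d3}{4}-2\binom{\binom{d-1}{3}+3}{4}.
\]

\begin{theorem*}[\protect{\ref{thm:main}}]
Let $X\subset\PP^3$ be a very general surface of degree $d\geq 3$ with hyperplane class $H$, and let $M_c=M_X(2,H,c)$.
\begin{enumerate}
\item If $d\leq 4$, then $b_j(M_c)\leq b_j(M_{c+1})$ for all $j$ and $c$.
\item If $d\geq 5$, then for every $k\geq 0$ we have
\[
b_{2k+7}(M_{2d-4+k})\geq\beta(d),\qquad\text{while}\qquad b_{2k+7}(M_c)=0\ \text{ for } c\gg0.
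\]
\end{enumerate}
\end{theorem*}

\begin{corollary}
If $d\geq 5$, there are infinitely many $c$ for which $M_c$ and $M_{c+1}$ are irreducible, normal and of the expected dimension, and some Betti number of $M_{c+1}$ is smaller than that of $M_c$.
\end{corollary}

The mechanism works on any regular surface. A homology class carried by bundles with small $c_2$ reappears for every larger $c_2$, and its degree goes up by two at each step (Proposition \ref{prop:persist}). On the other hand, the cohomology in a fixed odd degree eventually vanishes (Theorem \ref{thm:odd}). Monotonicity for large $c_2$ therefore constrains all the moduli spaces, including those below the O'Grady bound.

\begin{theorem*}[\protect{\ref{thm:criterion}}]
Let $X$ be a regular surface, and fix a polarization and a determinant for which no rank two sheaf is strictly $\mu$-semistable. Suppose that some rank two moduli space has an odd-dimensional irreducible component of positive geometric genus whose general point is a bundle. Then the Betti numbers are not monotone in any range $c_2\geq c_0$.
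\end{theorem*}

On a surface in $\PP^3$, we find such a component that is birational to the sevenfold of coplanar quadruples of points. We treat only rank two, and we do not determine whether a drop occurs at every large $c_2$.

The proof builds on several earlier ideas. The propagation of classes adapts a computation of Baranovsky \cite{Baranovsky} for smooth moduli spaces; see \cite{Negut,MMSV} for later work on Hecke operators. The vanishing of odd cohomology is a special case of the prediction of \cite{CW}. To prove it, we follow the plan that Li \cite{Li} used in degrees one and two. That plan combines a Lefschetz theorem, O'Grady's elementary transformations along a curve, and Taubes's stabilization \cite{Taubes}. Working with compact supports lets us avoid the analysis of singularities that limits the range in \cite{Li}.

\subsection*{Organization of the paper} Section \ref{sec:prelim} collects the facts we need about moduli spaces and Hecke correspondences. In \S\ref{sec:construction}, we produce odd cohomology for all large $c_2$. In \S\ref{sec:vanishing}, we show that it eventually leaves each fixed degree. In \S\ref{sec:mono}, we prove the two theorems above and give examples.

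\section{Preliminaries}\label{sec:prelim}
In this section, we fix notation and assemble our tools. Homology and cohomology have rational coefficients.

\subsection*{Moduli spaces of sheaves} Let $(X,H)$ be a smooth polarized complex projective surface with $H^1(X,\OO_X)=0$. Then $X$ has no odd cohomology and $\Pic X$ is discrete. Fix a line bundle $\Lambda$ such that
\begin{equation}\label{eq:star}\tag{$\ast$}
\Lambda\cdot H\neq 2L\cdot H\quad\text{for all } L\in\Pic X.
\end{equation}
Every semistable sheaf of rank two and determinant $\Lambda$ is then $\mu_H$-stable. Write $M_c=M_X(2,\Lambda,c)$, let $U_c\subset M_c$ be the locus of bundles, and let $\partial M_c$ be its complement. Set $\Delta=4c-\Lambda^2$.

The stack of stable sheaves $E$ with an isomorphism $\det E\cong\Lambda$ has stabilizers $\pm1$. It has the same cohomology as its coarse space, and we denote both by $M_c$. It carries a universal sheaf $\cE$ with determinant $\Lambda$, and there is a resolution
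\begin{equation}\label{eq:res}
0\to\cA\xrightarrow{\ \sigma\ }\cB\to\cE\to0
\end{equation}
on $M_c\times X$ by bundles of ranks $a$ and $a+2$.

\begin{proposition}\label{prop:large}
Let $C\in|mH|$ be a smooth curve of genus $g$, with $m$ large and even. The following hold for $c\gg0$.
\begin{enumerate}
\item The space $M_c$ is an irreducible normal local complete intersection of dimension $\Delta-3\chi(\OO_X)$, and $U_c$ is dense. The codimension of the singular locus tends to infinity with $c$.
\item There is a morphism $\Psi\colon M_c\to\PP^n$ such that sheaves in one fiber have the same double dual. The sheaves whose restriction to $C$ is not a semistable bundle form the preimage of a linear space of codimension $3g-2$.
\item The inclusion $U_c\to M_c$ is an affine morphism.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), see \cite{GL,OGrady} or \cite[\S\S 9.3--9.4]{HL}. Part (2) is \cite[Lemma 1.7]{Li}; see also \cite[\S 8.2]{HL}.

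For (3), the support of $\coker\sigma^\vee$ is finite over $M_c$ with image $\partial M_c$, so it has codimension at least $3$ in $M_c\times X$. Hence the Buchsbaum--Rim complex resolves $\coker\sigma^\vee$. The direct image of this sheaf on $M_c$ is thus Cohen--Macaulay of codimension one and has finite projective dimension. Locally it is the cokernel of a square matrix, whose determinant cuts out $\partial M_c$.
\end{proof}

\subsection*{Compact supports} Call a variety $Y$ \emph{$i$-acyclic} if $\Hc^j(Y)=0$ for all $j\leq i$. A smooth affine variety of pure dimension greater than $i$ is $i$-acyclic. So is a variety with a finite stratification by $i$-acyclic strata, and so is the source of a morphism with $i$-acyclic fibers.

Let $Y\to T$ be a torsor under a connected group $G$. If $Y$ is $(i+2\dim G)$-acyclic, then $T$ is $i$-acyclic. Indeed, the product of the lowest nonzero groups of $\Hc^*(T)$ and $\Hc^*(G)$ survives in the Leray spectral sequence.

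If $Y$ is a local complete intersection of pure dimension $n$, then $\QQ_Y[n]$ is perverse \cite[Theorem 5.1.20]{Dimca}. In particular, cohomology with support in a closed subset of codimension $s$ vanishes in degrees less than $s$. For fixed $j$ and $c\gg0$, Proposition \ref{prop:large} therefore gives an injection
\begin{equation}\label{eq:pure}
H^j(M_c)\hookrightarrow H^j(M_c^{\rm sm}).
\end{equation}
The source has weights at most $j$ and the target has weights at least $j$, so $H^j(M_c)$ is pure of weight $j$.

\subsection*{The Hecke correspondence} Suppose that $P\to S$ is the zero scheme of a section of a rank $b$ bundle on a smooth proper $S$-scheme of relative dimension $n$. The localized Euler class and integration along the fibers define Gysin maps
\[
H^j(P)\to H^{j-2(n-b)}(S)\qquad\text{and}\qquad H_j(S)\to H_{j+2(n-b)}(P).
\]
The first is induced by a morphism of complexes of sheaves on $S$. These maps commute with base change, and they require neither smoothness of $S$ nor regularity of the section.

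Let $P_c$ parameterize inclusions $E'\subset E$ of colength one with $E'\in M_c$ and $E\in M_{c-1}$. Recording the support of $E/E'$ gives maps
\[
P_{c+1}\xrightarrow{\ p\ }M_c\times X\xleftarrow{\ q\ }P_c .
\]
In terms of (\ref{eq:res}), the map $p$ presents $P_{c+1}$ as the scheme of lines in $\cB^\vee$ killed by $\sigma^\vee$, and $q$ presents $P_c$ as the scheme of lines in $\cA$ killed by $\sigma$ (see \cite[\S 2]{Negut}). Both maps thus have Gysin maps. Let $\bar p$ and $\bar q$ be their compositions with the projection to $M_c$. Let $h\in H^2(P_{c+1})$ be the first Chern class of the line bundle with fiber $E/E'$.

The next lemma is a topological form of Jiang's projectivization formula \cite{Jiang}.

\begin{lemma}\label{lem:proj}
The map $p^*$ is injective, and there is an exact sequence
\[
H^j(M_c\times X)\oplus H^{j-2}(M_c\times X)\xrightarrow{(p^*,\,hp^*)}H^j(P_{c+1})\to H^{j-4}(P_c).
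\]
\end{lemma}

\begin{proof}
The Gysin map of $p$ sends $h\,p^*\alpha$ to $\alpha$, so $p^*$ is injective.

Let $\ell\subset\cA$ be the tautological line on $P_c$, and put $h'=-c_1(\ell)$. The fiber product of $p$ and $q$ is cut out in a $\PP^{a+1}$-bundle over $P_c$ by a section of $(\cA/\ell)^\vee(1)$, which has rank $a-1$. Pullback followed by the Gysin map gives a morphism $Rp_*\QQ\to Rq_*\QQ[-4]$.

At a point where $\dim\ker\sigma=k$, the fibers of $p$ and $q$ are $\PP^{k+1}$ and $\PP^{k-1}$. On this stalk, the morphism sends $h^n$ to
\[
\int_{\PP^{a+1}}h^n\sum_{i=0}^{a-1}(-h')^ih^{a-1-i}=(-h')^{n-2}\qquad(n\geq2).
\]
Hence it identifies $\tau_{\geq4}Rp_*\QQ$ with $Rq_*\QQ[-4]$. The classes $1$ and $h$ identify $\tau_{\leq3}Rp_*\QQ$ with $\QQ\oplus\QQ[-2]$. The truncation triangle gives the exact sequence.
\end{proof}

\section{The construction}\label{sec:construction}
In this section, we transport homology classes from one moduli space to all later ones. We then find a class of odd degree to start from.

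\subsection*{The classes} We keep the general setting of \S\ref{sec:prelim}. In the next proposition $c$ is arbitrary, and $M_c$ may be nonreduced or have excess dimension.

\begin{proposition}\label{prop:persist}
For every $k\geq0$, the Betti number $b_{j+2k}(M_{c+k})$ is at least the rank of $H_j(U_c)\to H_j(M_c)$.
\end{proposition}

\begin{proof}
Let $T\subset X$ be a set of $k$ points. Let $Y_T\to U_c$ be the $(\PP^1)^k$-bundle parameterizing a bundle $E$ together with a one-dimensional quotient $Q_x$ of $E|_x$ for each $x\in T$. The kernels $E'=\ker(E\to\bigoplus Q_x)$ define a morphism $Y_T\to M_{c+k}$. For $\gamma\in H_j(U_c)$, let $\gamma_T\in H_{j+2k}(M_{c+k})$ be the image of the preimage of $\gamma$ in $Y_T$.

Define $f=\bar p_*\bar q^{\,!}\colon H_n(M_{c+k})\to H_{n-2}(M_{c+k-1})$ using the correspondence $P_{c+k}$. We compute $f(\gamma_T)$ by base change to $Y_T$. The sheaf $E'$ is locally free off $T$, and near $x\in T$ it is isomorphic to $\OO\oplus I_x$. Hence $Y_T\times_{M_{c+k}}P_{c+k}$ is a disjoint union of reduced sections over $Y_T$, one for each $x\in T$.

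On the section indexed by $x$, the tautological line is $\ell=\operatorname{Tor}_1(E',\CC_x)\cong Q_x$. This section is cut out by a section of $\cB\otimes\ell^{-1}$, and its normal bundle has $K$-class $\cA\otimes\ell^{-1}-\OO+T_xX$. The excess bundle therefore has rank one. Since $\cB-\cA$ has rank two and trivial determinant along $Y_T\times\{x\}$, the excess class is $-2c_1(Q_x)$.

The map $\bar p$ forgets $Q_x$, and $Q_x$ has degree one on the corresponding $\PP^1$. It follows that
\[
f(\gamma_T)=-2\sum_{x\in T}\gamma_{T\setminus\{x\}}.
\]
Thus $f^k(\gamma_T)$ is $(-2)^kk!$ times the image of $\gamma$ in $H_j(M_c)$.
\end{proof}

\begin{corollary}\label{cor:genus}
Suppose that $M_c$ has an irreducible component that meets $U_c$ and, with its reduced structure, is birational to a smooth projective $n$-fold $N$. Then $b_{n+2k}(M_{c+k})\geq2p_g(N)$ for all $k\geq0$, provided that $n>0$.
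\end{corollary}

\begin{proof}
Choose a dense open set $N^\circ\subset N$ that is also open in $(U_c)_{\rm red}$. Its complement in $N$ has dimension less than $n$, so has no cohomology of Hodge type $(n,0)$ or $(0,n)$. Hence $\Hc^n(N^\circ)\to H^n(N)$ is surjective on these two types. Dually, $H^n(N)\to H^n(N^\circ)$ is injective on them. The map $\Hc^n(N^\circ)\to H^n(N^\circ)$ thus has rank at least $2p_g(N)$. It factors through $H^n(M_c)\to H^n(U_c)$, so Proposition \ref{prop:persist} applies.
\end{proof}

\subsection*{The surfaces} For the rest of this section, let $X\subset\PP^3$ be a very general surface of degree $d\geq5$, and let $\Lambda=H=\OO_X(1)$. Condition (\ref{eq:star}) holds because $\Pic X=\ZZ H$. Let $N$ be the scheme of pairs $(\Pi,Z)$, where $\Pi\subset\PP^3$ is a plane and $Z\subset X\cap\Pi$ is a subscheme of length four.

\begin{proposition}\label{prop:sevenfold}
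The scheme $N$ is a smooth irreducible projective sevenfold, and $2p_g(N)\geq\beta(d)$.
\end{proposition}

\begin{proof}
The pairs $(\Pi,Z)$ with $Z\subset\Pi$ form a smooth variety of dimension $11$. Forms of degree $d$ generate the rank four bundle with fiber $H^0(\OO_Z(d))$, and $N$ is the zero scheme of the section defined by $X$. By Bertini's theorem, $N$ is smooth of dimension $7$. The fibers of $N\to\PP^{3*}$ have dimension at most $4$, and the general fiber is irreducible. Hence $N$ is irreducible.

The scheme $N$ is also the zero scheme of a section of $\OO_X(1)^{[4]}\boxtimes\OO(1)$ on $X^{[4]}\times\PP^{3*}$. By adjunction, $K_N$ is the pullback of
\[
K_{X^{[4]}}\otimes\det\OO_X(1)^{[4]}\cong\det\OO_X(d-3)^{[4]}.
\]
The sections of this line bundle on $X^{[4]}$ are $\bigwedge^4H^0(\OO_X(d-3))$.

The image of $N$ in $X^{[4]}$ is the support of the divisor of coplanar subschemes, which is defined by a section of $\det\OO_X(1)^{[4]}$. This divisor is reduced, because moving one point of a general coplanar quadruple off the plane changes the determinant to first order. The sections that vanish on $N$ therefore form a copy of $H^0(K_{X^{[4]}})=\operatorname{Sym}^4H^0(K_X)$. The bound follows from $h^0(\OO_X(d-3))=\binom d3$ and $h^0(K_X)=\binom{d-1}3$.
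\end{proof}

\subsection*{The bundles} Let $N^\circ\subset N$ be the open set where $C=X\cap\Pi$ is smooth and $Z$ consists of four distinct points, no three of them collinear. The homogeneous ideal of $Z$ in $\Pi$ is generated by a two-dimensional space $V$ of conics, and $V=H^0(\OO_C(2)(-Z))$. Define a rank two bundle $E_Z$ by the Lazarsfeld--Mukai construction
\begin{equation}\label{eq:LM}
0\to E_Z^\vee\to V\otimes\OO_X\to\OO_C(2)(-Z)\to0.
\end{equation}
It has determinant $\OO_X(1)$ and second Chern class $2d-4$. The dual sequence is
\begin{equation}\label{eq:LMdual}
0\to V^\vee\otimes\OO_X\to E_Z\to\OO_C(-1)(Z)\to0.
\end{equation}

\begin{proposition}\label{prop:component}
The bundles $E_Z$ are stable. They form a dense open subset of an irreducible component of $M_{2d-4}$ that is birational to $N$.
\end{proposition}

\begin{proof}
By (\ref{eq:LM}), $H^0(E_Z^\vee)=0$. This gives stability, since $\Pic X=\ZZ H$.

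For $t=0,1$, Serre duality and (\ref{eq:LM}) identify $H^1(E_Z(t))^\vee$ with the cokernel of
\[
V\otimes H^0(\OO_X(d-4-t))\to H^0(\OO_C(d-2-t)(-Z)).
\]
Every element of the target is the restriction of a form on $\Pi$ that vanishes on $Z$. Hence $H^1(E_Z(t))=0$, and $h^0(E(t))$ is constant for $E$ near $E_Z$ in $M_{2d-4}$.

The set $Z$ imposes independent conditions on $K_C=\OO_C(d-3)$, so $h^0(\OO_C(Z))=1$. By (\ref{eq:LMdual}), we get $h^0(E_Z)=2$ and $h^0(E_Z(1))=9$. In particular, $C$ and $Z$ can be recovered from the cokernel of the evaluation map of $E_Z$.

Now let $E$ be near $E_Z$. Its evaluation map $\OO_X^2\to E$ is injective, and the cokernel is a line bundle $B$ of degree $4-d$ on a smooth plane section $C'$ near $C$. Since $h^0(B(1))=9-8=1$, we have $B=\OO_{C'}(-1)(Z')$ with $Z'$ near $Z$. Dualizing shows that $E\cong E_{Z'}$. Thus the morphism $N^\circ\to M_{2d-4}$ is injective and has open image.
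\end{proof}

\section{Odd cohomology in a fixed degree}\label{sec:vanishing}
In this section, $(X,H,\Lambda)$ is any triple as in \S\ref{sec:prelim}. We first show that the boundary $\partial M_c$ detects all cohomology of small degree. We then use the boundary to compare different values of $c$.

\subsection*{Subbundles on a curve} Let $W$ be a rank two bundle on a smooth projective curve $C$ of genus $g$. Let $Q_k$ be the Quot scheme of invertible subsheaves of $W$ of degree $k$, and let $S_k(W)\subset Q_k$ be the open set of subbundles. Put $e=\deg W-2k-g+1$. The next proof uses the symmetric semisimplicial resolution of Banerjee \cite{Banerjee}.

\begin{lemma}\label{lem:curve}
If $e>2i+2$, then $S_k(W)$ is $i$-acyclic.
\end{lemma}

\begin{proof}
Choose a line bundle $L$ of very large degree and an embedding $W\subset L^{\oplus2}$ whose cokernel is the structure sheaf of $t=2\deg L-\deg W$ distinct points. Let $\mathbf P\to\Pic^kC$ be the projective bundle of lines in $\Hom(N,L^{\oplus2})$, formed with a Poincar\'e bundle normalized at a point $x_0\in C$. The dual of the Picard bundle is ample \cite[\S 2]{FL}, so $\OO_{\mathbf P}(1)$ is ample.

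The scheme $Q_k\subset\mathbf P$ is cut out by $t$ sections of line bundles numerically equivalent to $\OO_{\mathbf P}(1)$. Its complement is thus a union of $t$ affine open sets, and $\dim\mathbf P-t=e$. By the Lefschetz theorem, $H^*(Q_k)$ agrees in degrees less than $e$ with
\[
R=H^*(\operatorname{Jac}C)[\zeta],\qquad\zeta=c_1(\OO_{\mathbf P}(1)).
\]
Likewise, $H^*(Q_{k+n})$ agrees with $R$ in degrees less than $e-2n$.

Consider the finite maps
\[
a_n\colon Q_{k+n}\times C^n\to Q_k,\qquad(N,x_1,\dots,x_n)\mapsto N(-x_1-\dots-x_n).
\]
The sign parts of the sheaves $a_{n*}\QQ$ under the symmetric groups form a complex. Its differential is the alternating sum of the pullbacks along the maps that replace $N$ by $N(-x_s)$ and omit $x_s$. At a subsheaf with zero divisor $D$, its stalk is the augmented cochain complex of the simplex on the support of $D$. Hence the complex resolves the extension by zero of $\QQ_{S_k(W)}$, and we get a spectral sequence
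\[
E_1^{n,j}=H^j(Q_{k+n}\times C^n)^{\rm sgn}\Longrightarrow\Hc^{n+j}(S_k(W)).
\]

For $j<e-2n$, the term $E_1^{n,j}$ is the degree $j$ part of $R\otimes\bigwedge^nH^*(C)$, where the exterior power is taken in the graded sense. Twisting by $-x_0$ induces the identity on $R$. Therefore $d_1$ is exterior multiplication by $1\in H^0(C)$, plus terms that lower the degree in $R$. Exterior multiplication by $1$ is exact, so $E_2^{n,j}=0$ for $j<e-2n-2$. This range contains all $(n,j)$ with $n+j\leq i$.
\end{proof}

\subsection*{The boundary} We now apply Lemma \ref{lem:curve} to elementary transformations.

\begin{proposition}\label{prop:acyclic}
For every $i$, the space $U_c$ is $i$-acyclic for $c\gg0$.
\end{proposition}

\begin{proof}
Fix $C\in|mH|$ as in Proposition \ref{prop:large}, with $m$ so large that
\[
e_0=C^2-g+1=\tfrac12(C^2-K_X\cdot C)>2i+2.
\]
We stratify $U_c$ by the restriction to $C$ and show that every stratum is $i$-acyclic.

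\smallskip
\emph{Step 1: semistable restrictions.} By Bogomolov's inequality, $E^{\vee\vee}/E$ has length $l\leq\Delta/4$ for every $E\in M_c$. The Quot scheme of length $l$ quotients of a rank two bundle has dimension $3l$ \cite[Theorem 6.A.1]{HL}. Hence the fibers of $\Psi$ have dimension at most $3\Delta/4$.

Let $A\subset\PP^n$ be an affine open set. The map $U_c\cap\Psi^{-1}(A)\to A$ is an affine open immersion followed by a proper map with these fibers. The shifted constant sheaf on its source is perverse. Artin vanishing and the amplitude bound for direct images \cite[\S 4.1 and 4.2.4]{BBD} give
\[
\Hc^j(U_c\cap\Psi^{-1}(A))=0\quad\text{for }\ j<\dim M_c-\tfrac34\Delta=\tfrac14\Delta-3\chi(\OO_X).
\]
The locus in $U_c$ where $E|_C$ is semistable is a union of $3g-2$ open sets of this form, and their intersections have the same form. By Mayer--Vietoris, it is $i$-acyclic for $c\gg0$.

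\smallskip
\emph{Step 2: elementary transformations.} For $\delta>0$, let $\Sigma_\delta\subset U_c$ be the locus where $E|_C$ has Harder--Narasimhan filtration
\[
0\to A\to E|_C\to B\to0,\qquad\deg A-\deg B=\delta.
\]
Put $F=\ker(E\to B)$. This bundle has determinant $\Lambda(-C)$, which satisfies (\ref{eq:star}) because $m$ is even. Its discriminant is $\Delta(F)=\Delta-2\delta-C^2$, and there is an exact sequence
\begin{equation}\label{eq:FC}
0\to N\to F|_C\to A\to0,\qquad N=B(-C).
\end{equation}
Conversely, a bundle $F$ and a subbundle $N\subset F|_C$ with these invariants give $E=\ker(F(C)\to A(C))$. These two constructions are inverse to each other in families. For $k=\deg N$, the number $e$ attached to $S_k(F|_C)$ is $\delta+e_0$.

A line bundle $L\subset E$ with $2L\cdot H>\Lambda\cdot H$ has $L\cdot C>\deg B$, so it lies in $F$. Hence $E$ is stable if and only if
\begin{equation}\label{eq:stab}
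2L\cdot H<\Lambda\cdot H\quad\text{for every line bundle } L\subset F.
\end{equation}
This condition does not involve $N$. The open part of $\Sigma_\delta$ where $F$ is stable therefore maps to a moduli space of bundles $F$ with fibers $S_k(F|_C)$. It is $i$-acyclic by Lemma \ref{lem:curve}.

\smallskip
\emph{Step 3: unstable transforms.} On the rest of $\Sigma_\delta$, the Harder--Narasimhan filtration of $F$ is
\[
0\to L\to F\to I_Z\otimes L'\to0.
\]
Set $\xi=L-L'$. Condition (\ref{eq:stab}) says that $0<\xi\cdot H<C\cdot H$. After a finite stratification, $L$ is constant and $Z$ defines a morphism to a Hilbert scheme. It suffices to show that each nonempty fiber $T$ of this morphism is $i$-acyclic, once $c$ exceeds a bound independent of $\delta$, $L$ and $Z$.

Let $\Omega\subset\Ext^1(I_Z\otimes L',L)$ be the set of classes $\eta$ whose middle term $F_\eta$ is locally free. It is the complement of finitely many hyperplanes, one for each point of $Z$, so it is affine. Let
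\[
Y=\{(\eta,N):\eta\in\Omega,\ N\in S_k(F_\eta|_C)\}.
\]
Then $Y\to T$ is a torsor under $H^0(X,\xi)\rtimes\mathbb G_m$. Since $\xi\cdot H$ is bounded, the dimension of this group is at most a constant $u$ depending only on $X$, $H$ and $C$. We show that $Y$ is $(i+2u)$-acyclic. If $\delta>2(i+2u)+2$, this follows from Lemma \ref{lem:curve} applied to the fibers of $Y\to\Omega$. We may therefore assume that $\delta$ is bounded.

Consider the restriction map
\[
\rho\colon\Ext^1_X(I_Z\otimes L',L)\to\Ext^1_C((I_Z\otimes L')|_C,L|_C).
\]
The family $F_\eta|_C$ is pulled back along $\rho$. So $(\eta,N)\mapsto(\rho(\eta),N)$ is a morphism on $Y$ whose nonempty fibers are affine open subsets of cosets of $\ker\rho$. It remains to check that $\dim\ker\rho$ tends to infinity with $c$.

Let $z$ be the length of $Z\cap C$. The sheaf $I_Z|_C$ is the sum of $\OO_C(-Z\cap C)$ and a torsion sheaf of length $z$. Since $\xi\cdot C>0$, the target of $\rho$ has dimension at most $g+z$. The saturation of $L|_C$ in $F|_C$ has degree $L\cdot C+z$, which is at most $\deg A$ by (\ref{eq:FC}). This gives $z<(\delta+C^2)/2$, so the target of $\rho$ has bounded dimension.

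By Riemann--Roch, the source of $\rho$ has dimension at least
\[
\operatorname{length}(Z)-\chi(\xi)=\tfrac14\bigl(\Delta(F)-(\xi-K_X)^2+K_X^2\bigr)-\chi(\OO_X).
\]
The Hodge index theorem bounds $(\xi-K_X)^2$ from above. Hence this dimension is at least $c$ minus a constant.
\end{proof}

\begin{corollary}\label{cor:inject}
For fixed $j$ and $c\gg0$, the map $\bar q^*\colon H^j(M_c)\to H^j(P_c)$ is injective.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:acyclic}, $H^j(M_c)$ injects into $H^j(\partial M_c)$. By (\ref{eq:pure}), the image is pure of weight $j$. The map $P_c\to\partial M_c$ is a surjection of proper varieties, so the kernel of pullback on $H^j$ has weights less than $j$ \cite[8.2.5]{Deligne}.
\end{proof}

\subsection*{Adding points} The last step is an algebraic substitute for the stabilization theorem of \cite{Taubes}. After enough modifications at points, a family of sheaves can be deformed to a modification of a constant family.

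\begin{theorem}\label{thm:odd}
For every odd $j$, we have $H^j(M_c)=0$ for $c\gg0$.
\end{theorem}

\begin{proof}
We prove by induction on odd $j$ that both $H^j(M_c)$ and $H^j(P_c)$ vanish for $c\gg0$. Assume this in smaller odd degrees. Since $X$ has no odd cohomology, Lemma \ref{lem:proj} shows that $\bar p^*\colon H^j(M_c)\to H^j(P_{c+1})$ is an isomorphism for $c\gg0$. It is thus enough to treat $M_c$.

By Corollary \ref{cor:inject}, the maps
\[
(\bar p^*)^{-1}\bar q^*\colon H^j(M_{c+1})\to H^j(M_c)
\]
are injective for $c\gg0$. The spaces have finite dimension, so there is a $c_0$ such that these maps are isomorphisms, and (\ref{eq:pure}) holds, for all $c\geq c_0$. Any $\alpha_{c_0}\in H^j(M_{c_0})$ then extends to a compatible system $(\alpha_c)_{c\geq c_0}$. For a family $\cF$ of stable sheaves with $c_2\geq c_0$, let $\alpha(\cF)$ be the pullback of the relevant $\alpha_c$ to the base.

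Let $\cF'\to\cF$ be a map of such families over a smooth variety, and suppose that it is injective with finite cokernel on every fiber. Then
\begin{equation}\label{eq:invariance}
\alpha(\cF')=\alpha(\cF).
\end{equation}
For colength one, this is the compatibility of the $\alpha_c$. In general, the cokernel has a filtration with flat quotients of length one after a projective surjective base change from a smooth variety. Such a base change is injective on cohomology.

Tensoring by a line bundle preserves the moduli spaces and the Hecke correspondences, and only shifts $c$. We may therefore assume that $\Lambda\cdot H>0$ and that the sheaves $E\in M_{c_0}$ have no higher cohomology. We may also assume that the sections of $E$ vanishing along a curve have codimension greater than $j$. Indeed, such a section vanishes on a curvilinear scheme of length $j+2$ where $E$ is locally free. These schemes depend on $j+3$ parameters, and after a large twist each imposes $2j+4$ conditions.

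Let $T$ be the smooth irreducible variety of pairs $(E,s)$, where $E\in M_{c_0}^{\rm sm}$ and $s$ is a section with torsion-free cokernel of rank one. It is the complement of a subset of codimension greater than $j$ in a vector bundle over $M_{c_0}^{\rm sm}$. Hence $H^j(M_{c_0})\to H^j(T)$ is injective. On $T\times X$ we have an extension
\[
0\to\OO\to\cE\to I_\cZ\otimes\Lambda\to0,
\]
where $\cZ$ is flat of degree $c_0$ over $T$.

Choose a large general finite set $W\subset X$, so that no curve of degree at most $\Lambda\cdot H$ contains $|W|-c_0$ of its points. By the Serre correspondence \cite[Theorem 5.1.1]{HL}, there is an extension
\[
0\to\OO_X\to G\to I_W\otimes\Lambda\to0
\]
with $G$ locally free. After blowing up $T$, which is injective on cohomology, the map $t\mapsto Z_t\cup W$ extends to a flat family $\cZ'$ containing both $\cZ$ and $T\times W$. The two extensions pull back to classes
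\[
\epsilon_0,\epsilon_1\in\Ext^1_{T\times X}(I_{\cZ'}\otimes\Lambda,\OO).
\]
For $\lambda\in\CC$, let $\cF_\lambda$ be the extension with class $(1-\lambda)\epsilon_0+\lambda\epsilon_1$. Then $\cF_0\subset\cE$ and $\cF_1\subset G$ have finite colength on every fiber.

We claim that every member $F$ of every $\cF_\lambda$ is stable. This is clear for $\lambda=0$, so let $\lambda\neq0$. Near a point of $W\setminus Z_t$, the class $\epsilon_0$ vanishes. There $F^{\vee\vee}$ with its section $s$ is locally isomorphic to $G$ with its section. So $s$ vanishes at no fewer than $|W|-c_0$ points of $W$. Suppose that $L\subset F^{\vee\vee}$ is a destabilizing line bundle. Since $L\cdot H>0$, the map $L\to\Lambda$ given by wedging with $s$ is nonzero. It vanishes on a curve of degree less than $\Lambda\cdot H$ through all these points, contrary to the choice of $W$. This proves the claim, and shows that $G$ is stable as well.

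Homotopy invariance and (\ref{eq:invariance}) now give
\[
\alpha(\cE)=\alpha(\cF_0)=\alpha(\cF_1)=\alpha(G)=0\quad\text{in } H^j(T),
\]
because $G$ is a constant family. Hence $\alpha_{c_0}=0$.
\end{proof}

\section{Monotonicity and examples}\label{sec:mono}
In this section, we prove the theorems of the introduction. We begin with the general criterion.

\begin{theorem}\label{thm:criterion}
Let $(X,H,\Lambda)$ be as in \S\ref{sec:prelim}. Suppose that $H_j(U_c)\to H_j(M_c)$ is nonzero for some $c$ and some odd $j$. This holds, for instance, if $M_c$ has a $j$-dimensional irreducible component of positive geometric genus that meets $U_c$. Then there are infinitely many $n$ such that $b_i(M_n)>b_i(M_{n+1})$ for some odd $i$.
\end{theorem}

\begin{proof}
The sufficient condition comes from the proof of Corollary \ref{cor:genus}. Let $k\geq0$ and $i=j+2k$. By Proposition \ref{prop:persist}, $b_i(M_{c+k})>0$. By Theorem \ref{thm:odd}, $b_i(M_n)=0$ for $n\gg0$. Hence $b_i$ drops at some $n\geq c+k$.
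\end{proof}

The classes responsible for the drop have odd degree, so they are not tautological. By contrast, the tautological part of the cohomology is always monotone. Let $R_c^*\subset H^*(M_c)$ be the subring generated by the K\"unneth components of $\ch(\cE)$.

\begin{proposition}\label{prop:taut}
We have $\dim R_c^j\leq\dim R_{c+1}^j$ for all $c$ and $j$.
\end{proposition}

\begin{proof}
The ring $R_c^*$ is generated by the classes $\kappa_m(\gamma)=\int_X\ch_m(\cE)\gamma$ of positive degree, where $\gamma\in H^*(X)$ is homogeneous. Fix $x\in X$, and restrict $P_{c+1}$ to the locus where $E/E'$ is supported at $x$. On this locus,
\[
\bar q^*\kappa_m(1)=\bar p^*\kappa_m(1)-\frac{h^{m-2}}{(m-2)!},\qquad\bar q^*\kappa_m(\gamma)=\bar p^*\kappa_m(\gamma)\ \text{ if }\deg\gamma>0.
\]
The Gysin map $\bar p_!$ of this locus sends $h$ to $1$. It sends higher powers of $h$ to Segre classes, which are polynomials in the $\kappa_m([x])$.

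Hence the map $\alpha\mapsto\bar p_!(h\,\bar q^*\alpha)$ preserves degree and sends each monomial in the generators to the same monomial, plus terms with fewer factors of the form $\kappa_m(1)$. It therefore maps $R_{c+1}^j$ onto $R_c^j$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X\subset\PP^3$ be a very general surface of degree $d\geq3$, and let $M_c=M_X(2,H,c)$.
\begin{enumerate}
\item If $d\leq4$, then $b_j(M_c)\leq b_j(M_{c+1})$ for all $j$ and $c$.
\item If $d\geq5$, then for every $k\geq0$ we have $b_{2k+7}(M_{2d-4+k})\geq\beta(d)>0$, while $b_{2k+7}(M_c)=0$ for $c\gg0$.
\end{enumerate}
In particular, the Betti numbers are eventually monotone if and only if $d\leq4$.
\end{theorem}

\begin{proof}
Let $d=3$. Since $H^2$ is odd, (\ref{eq:star}) holds and there is a class $w\in K(X)$ with $\chi(E\otimes w)=1$ for $E\in M_c$. Twisting $\cE$ by the inverse of the determinant of cohomology of $\cE\otimes w$ gives a universal sheaf on the coarse moduli space. The K\"unneth components of its Chern classes lie in $R_c^*$ by Grothendieck--Riemann--Roch. Since $X$ is a del Pezzo surface, they generate $H^*(M_c)$ \cite{Markman}. Now apply Proposition \ref{prop:taut}.

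If $d=4$, then $M_c$ is empty for $c\leq2$ and deformation equivalent to $X^{[2c-5]}$ for $c\geq3$ \cite[Theorem 8.1]{Yoshioka}. Monotonicity follows from G\"ottsche's formula \cite{Gottsche}.

Let $d\geq5$. The lower bound follows from Propositions \ref{prop:sevenfold} and \ref{prop:component} and Corollary \ref{cor:genus}. It is positive because $\binom d3-\binom{d-1}3=\binom{d-1}2>3$. The vanishing is Theorem \ref{thm:odd}.
\end{proof}

\begin{example}[The quintic surface]
Let $X$ be a very general quintic, whose moduli spaces were studied by Mestrano and Simpson \cite{MS}. Here $\beta(5)=2(210-35)=350$, so
\[
b_{2c-5}(M_c)\geq350\quad\text{for every } c\geq6.
\]
These classes all originate on a seven-dimensional component of $M_6$, where the expected dimension is four. They persist after $M_c$ has become irreducible and normal.
\end{example}

\begin{example}[Surfaces on threefolds containing cones]
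The complete intersections $X=D_1\cap D_2\subset\PP^4$ of \cite[Example 4.5]{CHK} have Picard group $\ZZ H$. By the proof of \cite[Theorem 3.4]{CHK}, the space $M_X(2,H,(d_1-1)d_2)$ has one-dimensional components consisting of bundles, each dominating a smooth plane curve of degree $d_1>5$. Theorem \ref{thm:criterion} applies with $j=1$. Thus the components that make this moduli space disconnected also prevent the Betti numbers from ever becoming monotone.
\end{example}

\end{document}
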